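\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\AAA}{\mathscr A}
\newcommand{\CCC}{\mathscr C}
\newcommand{\DDD}{\mathscr D}
\newcommand{\EEE}{\mathscr E}
\newcommand{\FFF}{\mathscr F}
\newcommand{\HHH}{\mathscr H}
\newcommand{\KKK}{\mathscr K}
\newcommand{\LLL}{\mathscr L}
\newcommand{\VVV}{\mathscr V}
\newcommand{\XXX}{\mathscr X}
\newcommand{\fn}{\mathfrak n}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Ehr}{Ehr}
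\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Hecke operators and valuations of level $N$]{Lattice polytopes, Hecke operators, and valuations of level $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gunnells and Rodriguez Villegas showed that the Ehrhart coefficients are Hecke eigenforms of level one, and asked for the forms of level $N$. We classify the valuations on lattice polytopes invariant under a principal congruence subgroup, in every dimension and degree, and determine their Hecke eigenvalues. They are built from twisted Ehrhart coefficients, modular symbols, and cusp forms of weight three. We also prove that each term of the Brion--Vergne formula is an eigenform for all simple polytopes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Fix a lattice $L$ of rank $n$ and put $V=L\otimes\QQ$. For a lattice polytope $P$, let $c_l(P)$ be the coefficient of $t^l$ in the Ehrhart polynomial $\#(tP\cap L)$. For a prime $p$, let $\LLL_k$ be the set of lattices $L\subset M\subset p^{-1}L$ with $[M:L]=p^k$, and write $P_M$ for $P$ regarded as a lattice polytope for $M$. Gunnells and Rodriguez Villegas \cite[Theorem 1.4]{grv} proved that
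\begin{equation}\label{eq:grv}
\sum_{M\in\LLL_k}c_l(P_M)=\nu_{n,k,l}(p)\,c_l(P),\qquad
\nu_{n,k,l}(p)=p^lG_{k-1,n-1}+p^kG_{k,n-1},
\end{equation}
where $G_{k,n}$ counts the $k$-dimensional subspaces of $\mathbb F_p^n$. Alfes, Maglione, and Voll \cite{amv} proved the symplectic analogue.

Thus $c_l$ behaves like an Eisenstein series of level one. It is asked in \cite[\S1.10]{grv} whether the space of eigenforms is finite-dimensional, and what the forms of level $N$ are. Some condition must play the part of holomorphy here, since \eqref{eq:grv} survives multiplication of $c_l$ by any function of the combinatorial type of $P$. We impose additivity, and under this condition we answer both questions.

\subsection{}
By a \emph{valuation} we mean a complex function on lattice polytopes, of all dimensions, that is invariant under translation by $L$ and respects the linear relations among indicator functions. By \cite{mcm09} the last condition is equivalent to the usual one. Every valuation is a sum of homogeneous ones of degrees $0,\dots,n$, and those of degree $0$ are constant \cite{mcm77}. Let $\Val_l$ be the space of valuations of degree $l$. We assume throughout that $1\le l\le n$. The Betke--Kneser theorem \cite{bk} says that the $\GL(L)$-invariant elements of $\Val_l$ are the multiples of $c_l$.

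Fix $N\ge3$; lower levels are contained in higher ones. All subspaces and cones will be rational. A subspace or quotient $W$ of $V$ inherits a lattice $L_W$, and we write $\Gamma(W)\subset\SL(L_W)$ for the principal congruence subgroup of level $N$. Put $\Gamma=\Gamma(V)$. We will describe $\Val_l^\Gamma$ by means of two constructions.

\subsection{}\label{ss:constr}
First, let $h$ be a function on $L/NL$. For $t$ divisible by $N$ the sum $\sum_{x\in tP\cap L}h(x)$ is a polynomial in $t$. Its $l$th coefficient $c_{l,h}(P)$ is a \emph{twisted Ehrhart coefficient}. These form a subspace $\Ehr_l\subset\Val_l^\Gamma$.

Second, let $\CCC(V)$ be the complex span of the indicator functions of polyhedral cones in $V$, modulo those of cones containing a line. We call an element of the dual space $\XXX(V)$ an \emph{angle}. A function of polytopes or cones is \emph{simple} if it vanishes on those that are not of full dimension. Suppose that for each subspace $W$ of dimension $r$ we have a linear map $\Phi_W$ from $\CCC(V/W)$ to the simple valuations on $W$. The \emph{face sum} of this family is the valuation
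\begin{equation}\label{eq:fs}
\FS(\Phi)(P)=\sum_{\dim F=r}\Phi_{W_F}(C_F)(F).
\end{equation}
Here $F$ runs over faces of $P$, the subspace $W_F$ is parallel to $F$, and $C_F\subset V/W_F$ is the image of the tangent cone of $P$ along $F$. We need three spaces of simple $\Gamma(W)$-invariant valuations of degree $l$.
\begin{itemize}
\item If $\dim W=l$, then $\AAA(W)$ is the line spanned by the volume.
\item If $\dim W=l+2$, then $\DDD(W)$ consists of the $c_{l,h}$ for which $h$ is even and has mean zero on each $l$-dimensional subspace of $W$.
\item If $l=1$ and $\dim W=2$, then $\KKK(W)$ is a space, defined in \S\ref{ss:K}, isomorphic to the space $S_3(\Gamma(W))\oplus\overline{S_3(\Gamma(W))}$ of weight three cusp forms and their conjugates.
\end{itemize}
Let $\FFF(\AAA)$ be the space of face sums of $\Gamma$-equivariant families with values in the $\AAA(W)$, and define $\FFF(\DDD)$ and $\FFF(\KKK)$ likewise. Thus $\FFF(\DDD)=0$ if $l>n-2$, and $\FFF(\KKK)=0$ if $l\ne1$.

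\begin{theorem}\label{thm:1}
For all $1\le l\le n$ and $N\ge3$,
\[
\Val_l^\Gamma=\Ehr_l+\bigl(\FFF(\AAA)\oplus\FFF(\DDD)\oplus\FFF(\KKK)\bigr).
\]
For $\mathscr B=\AAA,\DDD,\KKK$, the face sum gives an isomorphism
\[
\bigoplus_{W\bmod\Gamma}\mathscr B(W)\otimes\XXX(V/W)^{\Gamma(V/W)}\simeq\FFF(\mathscr B).
\]
If $l\le n-4$, then the whole sum is direct, and $h\mapsto c_{l,h}$ identifies $\Ehr_l$ with the functions supported on the elements of order $N$ in $L/NL$.
\end{theorem}

The invariant angles form finite-dimensional spaces, made up of modular symbols (Remark \ref{rem:ms}). Hence $\Val_l^\Gamma$ is finite-dimensional. Invariant angles also vanish in codimension two (Lemma \ref{lem:basic}). Hence \emph{every element of $\Val_l^\Gamma$ agrees with a single twisted Ehrhart coefficient on all polytopes of dimension at most $n-2$.}

\subsection{}\label{ss:hecke}
To obtain Hecke operators at every $p\nmid N$ we add a level structure, that is, an isomorphism $\alpha\colon L/NL\to(\ZZ/N)^n$. Let $\VVV_l(N)$ be the space of $\GL(L)$-invariant functions $\varphi(P,\alpha)$ that lie in $\Val_l$ for each $\alpha$. It is a sum of copies of $\Val_l^\Gamma$, one for each value of $\pm\det\alpha$. By invariance, $\varphi$ makes sense for any lattice of rank $n$. Each $M\in\LLL_k$ gets a level structure $\alpha_M$ from $L/NL\simeq M/NM$, and we put
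\begin{gather*}
T(p,k)\varphi(P,\alpha)=\sum_{M\in\LLL_k}\varphi(P_M,\alpha_M),\\
\HHH_p(X)=\sum_{k=0}^n(-1)^kp^{k(k-1)/2}\,T(p,k)X^k .
\end{gather*}
On a simultaneous eigenform, $\HHH_p(X)$ acts by its \emph{Hecke polynomial}. The same definitions apply to angles.

\begin{theorem}\label{thm:2}
The systems of Hecke polynomials of the eigenforms in $\VVV_l(N)$ are exactly the following:
\begin{enumerate}
\item $(1-\chi\omega(p)p^lX)\prod_{i=1}^{n-1}(1-\omega(p)p^iX)$, if $l<n$;
\item $Q_{n-l}(p^lX)\prod_{i=1}^{l}(1-\omega(p)p^iX)$;
\item $Q_{n-l-2}(p^{l+2}X)\,(1-\chi\omega(p)p^lX)\prod_{i=1}^{l+1}(1-\omega(p)p^iX)$, with $\chi$ even and nontrivial, if $l\le n-2$;
\item $Q_{n-2}(p^2X)\,(1-a_pX+\psi(p)p^2X^2)$, if $l=1<n$.
\end{enumerate}
Here $\chi$ and $\omega$ are Dirichlet characters modulo $N$ with $\omega$ even, $Q_r$ is the Hecke polynomial of an eigenform among the angles of rank $r$ and level $N$ (with $Q_0=1$), and the quadratic factor in \textup{(4)} is that of a cuspidal eigenform of weight three and full level $N$.
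\end{theorem}

The eigenvalues \eqref{eq:grv} are case (1) with $\chi=\omega=1$.

\subsection{}
Our last result is independent of these. Let $P$ be a simple polytope of dimension $n$, in the usual sense that $n$ edges meet at each vertex. The Brion--Vergne formula \cite{bv} writes $c_l(P)$ as a sum of terms $b(P,F,\pi)$, indexed by a face $F$ and an ordered partition $\pi$ of $n-l$ (\S\ref{s:bv}). For nonsingular $P$, each term satisfies \eqref{eq:grv} by \cite[Theorem 1.8]{grv}. The extension to simple $P$ was conjectured in \cite[Remark 5.9]{grv}.

\begin{theorem}\label{thm:3}
For every simple lattice polytope $P$ we have
\[
\sum_{M\in\LLL_k}b(P_M,F,\pi)=\nu_{n,k,l}(p)\,b(P,F,\pi).
\]
\end{theorem}

\subsection{}
To prove Theorem \ref{thm:1} we write a valuation as a sum, over the vertices of $P$, of rational functions attached to the tangent cones. We call such local data a \emph{symbol}. The model is Brion's formula \cite{brion88}. Freyer, Ludwig, and Rubey \cite{flr} used this device in classifying the $\GL_2(\ZZ)$-equivariant tensor valuations on lattice polygons, which is the closest earlier classification known to us. The $c_{l,h}$ are combinations of the Ehrhart coefficients of rational translates, for which see \cite{fh}.

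We classify invariant symbols by induction on $n-l$. The key step is a sum of squares identity in rank three. It was suggested by the fact that the cohomology of a congruence subgroup of $\SL_3(\ZZ)$ has isotropic image in the cohomology of the boundary, cf.\ \cite{ls}.

The obstructions to representing an invariant valuation by an invariant symbol lie in the cohomology of $\Gamma$, much as in the work of Dupont and Sah on scissors congruences \cite{dupont}. For $l\ge2$ they vanish by a theorem of Li and Sun \cite{lisun}. For $l=1$ we use Franke's filtration \cite{franke} to show that only the weight three cusp forms remain. We do not address the question about number fields in \cite{grv}.

\subsection{}
Sections \ref{s:sym} and \ref{s:ehr} set up symbols, and Section \ref{s:three} proves the identity in rank three. Invariant symbols are classified in Section \ref{s:class}. The three theorems are proved in Sections \ref{s:pf1}, \ref{s:pf2}, and \ref{s:bv}.

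\section{Cones and symbols}\label{s:sym}

\subsection{}
For independent vectors $v_i$, let $[v_1,\dots,v_k]$ denote the cone they span, or its class in $\CCC(V)$. The cones spanned by bases of $L$ generate $\CCC(V)$. Duality of cones identifies $\CCC(V)$ with the span of the cones in $V^*$ modulo those of lower dimension; see \cite{barv} for these facts. If $z=v_2+tv_1$ with $t>0$, then
\begin{align}
[v_2,\dots]&=[v_1,v_2,\dots]+[-v_1,v_2,\dots],\label{eq:r1}\\
[v_1,v_2,\dots]&=[v_1,z,\dots]+[z,v_2,\dots]-[z,\dots],\label{eq:r2}\\
[-v_1,\dots,-v_k]&=\textstyle\sum_{J\subset\{1,\dots,k\}}(-1)^{\#J}[v_j:j\in J].\label{eq:r3}
\end{align}

Let us check that \eqref{eq:fs} is a valuation. Passing from a polyhedron to the (possibly empty) face on which a covector $\xi$ is minimal respects linear relations among indicator functions. For generic $\xi\in W^\perp$ this face lies in a translate of $W$. So if $\psi$ is a simple valuation on $W$, then $\sum_{W_F=W}\psi(F)\mathbf 1_{C_F^\vee}$, as a function of generic $\xi\in W^\perp$, is additive in $P$. Now take for $\psi$ the universal simple valuation, and apply duality and $\Phi_W$. The same argument applies with a cone in place of $P$, when the values of $\Phi_W$ are simple linear maps on $\CCC(W)$. In that case $\FS(\Phi)$ is a linear map on $\CCC(V)$.

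\subsection{}
Let $S(V)$ be the symmetric algebra of $V\otimes\CC$, and $R(V)$ its fraction field. A \emph{symbol of weight $d$} is a linear map $f\colon\CCC(V)\to R(V)$ whose values are homogeneous of degree $d-n$, and such that $v_1\cdots v_k\,f[v_1,\dots,v_k]$ is a polynomial for all independent $v_1,\dots,v_k$, $0\le k\le n$. These form a space $\EEE_d$, on which $\GL(V)$ acts by $(\gamma f)(C)=\gamma(f(\gamma^{-1}C))$. The \emph{numerator} of $f$ at a basis $v$ of $V$ is the polynomial
\[
g(v)=v_1\cdots v_n\,f[v_1,\dots,v_n]/|{\det}_L v|\in S^d(V).
\]
The simple symbol $\varpi_V(C)=\int_Ce^{-x}dx$ has weight $0$ and numerator $1$.

Compare the poles along $v_1$ in \eqref{eq:r1} and \eqref{eq:r2}. We find that $g(v)$ modulo $v_1$ is unchanged if we rescale $v_1$, with either sign, or add a multiple of $v_1$ to another $v_j$. Hence if $v_1,\dots,v_m$ span $U$, then $g(v)$ modulo $U$ depends only on $U$ and on the images of the other $v_j$ in $V/U$. It is the numerator of a symbol $f_U$ of weight $d$ on $V/U$, the \emph{residue} of $f$ along $U$. Explicitly, for a cone $C$ in a complement of $U$,
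\[
f_U(C)=\frac{v_1\cdots v_m}{|\det_{L_U}(v_1,\dots,v_m)|}\,f([v_1,\dots,v_m]\oplus C)\bmod U .
\]
Here $\oplus$ is the Minkowski sum of cones in independent subspaces. For a primitive covector $u$, define the \emph{residue function} $G_f$ by
\[
f_{\ker u}[v]=G_f(u)v^{d-1},\qquad u(v)=1 .
\]

We say $f$ has \emph{depth $\ge j$} if $f_U=0$ whenever $\codim U<j$. In that case the residues in codimension $j$ have polynomial values. In particular a symbol of depth $>d$ is zero. The graded pieces of the filtration by depth are
\begin{equation}\label{eq:gr}
\operatorname{gr}_j\EEE_d=\prod_{\codim U=j}\Hom\bigl(\CCC(V/U),S^{d-j}(V/U)\bigr).
\end{equation}
Indeed, to realize a family $(f_U)$, choose linear sections $V/U\to V$ and take the face sum of the maps $C\mapsto f_U(C)\varpi_U$.

\subsection{}
Let $d=n-l$. For $f\in\EEE_d$ put
\[
\varphi_f(P)=\frac1{l!}\sum_{v}(-v)^lf(C_v),
\]
where $v$ runs over the vertices of $P$. From now on, vector spaces used as coefficients are complexified.

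\begin{proposition}\label{prop:koszul}
The Koszul differentials $\partial$ and the map $f\mapsto\varphi_f$ form a $\GL(L)$-equivariant exact sequence
\[
0\to\EEE_0\otimes\Lambda^dV\to\dots\to\EEE_{d-1}\otimes V\to\EEE_d\to\Val_l\to0 .
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be a simplicial projective fan in $V^*$, with toric variety $X_\Sigma$, and let $A^*(\Sigma)$ be its ring of continuous piecewise polynomials. We use the following facts \cite{brion96,brion97}. The ring $A^*(\Sigma)$ is free over $S(V)$, and its quotient by $V\!A^*(\Sigma)$ is $H^{2*}(X_\Sigma)$. Attach to a piecewise polynomial $g$ and a maximal cone $\sigma=[v_1,\dots,v_n]^\vee$ the fraction $g_\sigma|\det v|/v_1\cdots v_n$. Then pushforward along a refinement, and integration over $X_\Sigma$, are given by adding these fractions.

The numerators of a symbol agree along the walls of $\Sigma$, as we saw above. Conversely, a family of piecewise polynomials compatible with pushforward defines a linear map on $\CCC(V)$ by duality. Continuity on fans of orthants, with \eqref{eq:r1}, shows that this map is a symbol. Thus $\EEE_e=\varprojlim A^e(\Sigma)$ for every $e$.

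An element of $\Val_l$ extends by homogeneity to rational polytopes, so $\Val_l$ is dual to the degree $l$ part of the rational polytope algebra. That algebra is $\varinjlim H^{2*}(X_\Sigma,\QQ)$, a polytope corresponding to the exponential of its divisor class \cite{fs}. By Poincar\'e duality $\Val_l=\varprojlim H^{2d}(X_\Sigma)$, and the map from $\EEE_d$ is $f\mapsto\varphi_f$. Our sequence is therefore the inverse limit of the degree $d$ parts of the Koszul resolutions of the $H^{2*}(X_\Sigma)$. Their terms are finite-dimensional, so the limit is exact.
\end{proof}

The sums $\sum_vv^if(C_v)$ with $i<l$ vanish, being polynomials of negative degree. It follows that $f\mapsto\varphi_f$ carries a face sum of simple symbols to the face sum of the corresponding valuations.

Call $f$ \emph{symmetric} if $f(-C)=(-1)^nf(C)$, and \emph{skew} if $f(-C)=(-1)^{n-1}f(C)$. An invariant symbol is the sum of a symmetric and a skew one, both invariant. Residues of symmetric or simple symbols are symmetric or simple.

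\begin{lemma}\label{lem:basic}
Let $f$ be a $\Gamma$-invariant symbol of any weight.
\begin{enumerate}
\item If $C\subset W\ne0$, then $f(C)\in R(W)$. So $f$ restricts to a symbol $f|_W$ on $W$.
\item $f$ is simple if and only if it is symmetric and vanishes on the cones of codimension $\ge2$.
\item If $f$ has polynomial values, then it vanishes on the cones of codimension $\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For simplicial $C\subset W$, the product of $f(C)$ and the generators of $C$ is a polynomial fixed by a lattice in the unipotent group $\Hom(V/W,W)$. Hence it lies in $S(W)$.

(2) Apply \eqref{eq:r3}, with $k=n$ for one direction and $k=n-1$ for the other.

(3) Let $C\subset W$ with $L=L_W\oplus L_Y$ and $\dim Y=2$. Then $f(C)\in S(W)$; for $W=0$ this holds because $\SL_2$ has no nonconstant invariants in $S(Y)$. The map $\mu(C')=f(C\oplus C')\bmod Y$ is $\Gamma(Y)$-invariant on $\CCC(Y)$, and $\mu(0)=f(C)$. Averaging over $\GL(L_Y)/\Gamma(Y)$ preserves $\mu(0)$. After averaging, $\mu$ has one value $a$ on all cones spanned by bases and one value $b$ on all rays. Now \eqref{eq:r1} and \eqref{eq:r2} give $\mu(0)=2b$, $b=2a$, and $a=2a-b$. So $\mu(0)=0$.
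\end{proof}

\section{Ehrhart symbols and Hecke operators}\label{s:ehr}

\subsection{}
For a function $h$ on $L/NL$, the meromorphic function $\sum_{x\in C\cap L}h(x)e^{-x}$ depends linearly on the class in $\CCC(V)$ of the pointed cone $C$ \cite{barv}. Let $E_h(C)$ be its homogeneous component of degree $-l$. For a basis $v$ of $L$, the series is
\begin{equation}\label{eq:bern}
\frac1{v_1\cdots v_n}\sum_{0\le a_i<N}h\Bigl(\sum a_iv_i\Bigr)\prod_{i}\frac1N\sum_{k\ge0}B_k\Bigl(\frac{a_i}N\Bigr)\frac{(-Nv_i)^k}{k!},
\end{equation}
where the $B_k$ are the Bernoulli polynomials. A similar formula holds for any simplicial cone. So $E_h\in\EEE_d^\Gamma$, and $\varphi_{E_h}=c_{l,h}$ by Brion's formula.

The symbol $E_h$ is symmetric if $h$ has parity $(-1)^d$, and skew if $h$ has the other parity. We have $E_h|_W=E_{h|W}$. If $\dim W=l$, this restriction is $\varpi_W$ times the mean of $h$ on $L_W$.

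Let $I(V)$ be the space of functions on $L/NL$ supported on the elements of order $N$. The $\Gamma$-orbits of primitive covectors are their classes modulo $N$ when $n\ge2$. Hence the residue function of an invariant symbol may be viewed as an element of $I(V^*)$. If the symbol is symmetric, this function has parity $(-1)^d$.

\begin{lemma}\label{lem:eis}
Let $d=n-l\ge1$.
\begin{enumerate}
\item There is a linear map $h\mapsto h'\in I(V)$, commuting with the scalars $(\ZZ/N)^\times$, such that $E_{h'}=E_h$.
\item The map $h\mapsto G_{E_h}$ is a bijection between the functions of parity $(-1)^d$ in $I(V)$ and those in $I(V^*)$.
\item If $d=1$, and $h\in I(V)$ is invariant under scalars and has mean zero on every hyperplane, then $h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $([q]h)(x)=h(qx)$. For $q\mid N$ we have $E_{h\mathbf 1_{qL}}=q^{-l}E_{[q]h}$. The operator $J=\prod(1-q^{-l}[q])$, the product being over the primes dividing $N$, is invertible because $[q]$ does not increase the supremum norm. By inclusion-exclusion we may take for $h'$ the restriction of $J^{-1}h$ to the elements of order $N$.

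(2) Let $\hat h$ be the finite Fourier transform. By \eqref{eq:bern} and the Fourier series of $B_d$, the number $G_{E_h}(u)$ is a nonzero constant times $\sum_{k\ge1}\hat h(ku)k^{-d}$. (When $d=1$, the terms $B_1(0)$ cancel since $h$ is odd.) If $\hat h\in I(V^*)$ and $\hat h(ku)=\chi(k)\hat h(u)$ for all units $k$, this sum is $L(d,\chi)\hat h(u)$, and $L(d,\chi)\ne0$. With (1) this proves surjectivity. The two spaces have the same dimension.

(3) The mean of $h$ on $\ker u$ is a nonzero constant times $\sum_{k\bmod N}\hat h(ku)$. Taking $\hat h\in I(V^*)$, we see that every scalar-invariant element of $I(V^*)$ arises in this way. Conclude as in (2).
\end{proof}

\subsection{}\label{ss:D}
If $\dim W=l+2$ and $h$ is as in the definition of $\DDD(W)$, then $E_h$ is simple by Lemma \ref{lem:basic}(2). By Lemma \ref{lem:eis}, these symbols are determined by their residue functions. They are spanned by those for which $h\in I(W)$ transforms under scalars by a nontrivial even character. We use the notation $\AAA(W)$, $\DDD(W)$, $\FFF(\AAA)$, $\FFF(\DDD)$ also for the corresponding spaces of symbols.

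A face sum of type $\AAA$ has depth $\ge d$, and its residues in codimension $d$ are the angles that define it. A face sum of type $\DDD$ has depth $\ge d-1$. For $U$ of codimension $d-1$ and a basis $v$ of $L_{V/U}$, its residue is
\begin{equation}\label{eq:resD}
\FS(\Phi)_U[v_1,\dots,v_{d-1}]=\sum_iG_iv_i .
\end{equation}
Here $G_i$ is the residue function of $\Phi_{U+\QQ v_i}[v_j:j\ne i]$, evaluated at the covector that is $0$ on $U$ and $1$ on $v_i$. These statements hold because a face contributes to the residue along $U$ only if its span contains $U$. They show that the sum of the spaces of symbols $\FFF(\AAA)$ and $\FFF(\DDD)$ is direct, and that a face sum of either type determines its family.

\subsection{}\label{ss:factor}
Let $\dim W=r$. A lattice $M\in\LLL_k$ gives superlattices $M'=M\cap W$ of $L_W$ and $M''=M/M'$ of $L_{V/W}$, of indices $p^i$ and $p^j$ with $i+j=k$. Each such pair occurs $p^{j(r-i)}$ times. Since $\binom k2=\binom i2+\binom j2+ij$, on quantities that depend only on $(M',M'')$ we have
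\begin{equation}\label{eq:factor}
\HHH_p(X)=\HHH_p^{W}(X)\,\HHH_p^{V/W}(p^rX).
\end{equation}

Now suppose $p\equiv1\bmod N$. For $M\in\LLL_k$ choose $\gamma_M\in\GL(V)$ of positive determinant with $\gamma_ML=M$ and $\gamma_M\equiv1\bmod N$. It is unique up to $\Gamma$, so $T(p,k)f=\sum_M\gamma_Mf$ defines an operator on $\EEE_d^\Gamma$. By the Hermite normal form, we may take the $\gamma_M$ upper triangular with positive diagonal in any given basis of $L$.

\begin{lemma}\label{lem:theta}
Let $f\in\EEE_d^\Gamma$ have depth $\ge2$, where $a=d-2\ge1$, and let $p\equiv1\bmod N$. There is a simple $f'\in\EEE_d^\Gamma$ of depth $\ge2$ such that
\[
f'_U=\bigl(1+p^{a+1}-p^aT(p,1)\bigr)f_U\qquad\text{whenever }\codim U=2.
\]
\end{lemma}

\begin{proof}
For a hyperplane $H$, Lemma \ref{lem:basic}(1) and \eqref{eq:factor} give
\[
(\HHH_p(X)f)|_H=(1-p^{n-1}X)\,\HHH^H_p(X)(f|_H).
\]
So $\HHH_p(p^{1-n})f$ is simple. If $\gamma_M$ preserves $U$, then $(\gamma_Mf)_U=[M\cap U:L_U]\,\gamma_M(f_U)$. For $\codim U=2$, the $q$-binomial theorem and \eqref{eq:factor} now give
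\[
(\HHH_p(X)f)_U=\prod_{i=1}^{n-2}(1-p^iX)\cdot\HHH_p^{V/U}(p^{n-2}X)f_U .
\]
Since $T(p,2)f_U=p^{-a}f_U$, we can take for $f'$ a multiple of $\HHH_p(p^{1-n})f$.
\end{proof}

\section{An identity in rank three}\label{s:three}

\subsection{}\label{ss:bdry}
Let $f$ be a simple invariant symbol on a plane, with values in $S^a$, $a\ge1$. Then $\{x,y\}\mapsto\operatorname{sgn}\det(x,y)\,f[x,y]$ is a classical modular symbol of weight $a+2$. It has a class in the parabolic cohomology $H^1_{\mathrm{par}}(\Gamma,S^a)$, on which $p^aT(p,1)$ acts as the classical operator $T_p$. This class vanishes exactly when $f$ is a \emph{boundary symbol} \cite{as}, that is, when
\begin{equation}\label{eq:bdry}
f[x,y]=\beta(x)-\beta(y)\qquad(\det(x,y)>0)
\end{equation}
for an equivariant function $\beta$ on $\mathbb P^1(\QQ)$. Since $\beta(x)$ is fixed by the stabilizer of $x$, it is a multiple of $x^a$.

\begin{lemma}\label{lem:sos}
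Let $\dim V=3$, and let $f$ be a simple invariant symbol of weight $3$ and depth $\ge2$. Then the residue of $f$ along each line is a boundary symbol.
\end{lemma}

\begin{proof}
We may assume $f$ is real. The numerators contain no cubes, so for a basis $x,y,z$ of $L$ we can write
\[
f[x,y,z]=A(x,y,z)+\sum B_x(y,z)\,\frac yx ,
\]
summed over the six orderings of the basis. The function $A$ is symmetric. By \eqref{eq:r1}, $A$ is odd in each variable, while $B_x(y,z)$ is even in $x$ and $y$ and odd in $z$. The residue along $\QQ x$ is $B_x(y,z)y+B_x(z,y)z$, so $B_x(y,z)$ depends on $y$ and $z$ only modulo $x$.

In this proof $(t,p,q)$ denotes a basis of $L$, and $r=-p-q$. We have $f[p,q,t]+f[q,r,t]+f[r,p,t]=0$. The coefficient of $t^0$ gives
\begin{equation}\label{eq:R}
A(p,q,t)+A(q,r,t)+A(r,p,t)=B_p(q,t)+B_q(r,t)+B_r(p,t).
\end{equation}
The coefficient of $t^{-1}$ shows that
\[
\tau=B_t(p,q)+B_t(p,r)
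\]
is symmetric in $p,q,r$. We will prove $\tau=0$. Then $B_t(p,q)=B_t(p,p+q)$, and \eqref{eq:bdry} holds on $V/\QQ t$ with $\beta(p)=B_t(p,q)p$, where $\det(p,q)=1$.

Write $\av{\cdot}$ for the average over the finitely many $\Gamma$-classes of bases. It is invariant under unimodular substitutions. For a basis $(x,y,w)$ put $z=-x-y$ and $Z=A(x,w-x,w+z)$. The substitution $(x,y,w)\mapsto(x,-w-z,x-w)$ takes $A(x,y,w)Z$ to $-A(z,x,w)Z$. The substitution $(x,y,w)\mapsto(y,w+z,-x)$ takes $A(y,z,w)Z$ to its negative. Hence \eqref{eq:R} yields
\[
\av{B_x(y,w)Z}+\av{B_y(x,w)Z}+\av{B_z(x,w)Z}=0 .
\]
The first product, written in the basis $(x,w-x,w+z)$, is odd in the first basis vector, so its average is zero. In the other two put $p=x$ and $q=w-x$, with $t=-y$ and $t=z$ respectively. We obtain
\begin{equation}\label{eq:key}
\av{B_t(p,r)\bigl(A(p,q,q+t)+A(p,q,t-r)\bigr)}=0 .
\end{equation}

Write $Y\approx Y'$ if $\av{B_t(p,r)(Y-Y')}=0$. Up to $\approx$, a function is unchanged by $t\mapsto-t$ and by adding multiples of $t$ to $p$ and $q$. In particular functions odd in $t$ are $\approx0$. Relation \eqref{eq:R}, for the triple $(q,t,-q-t)$ and the vector $p$, reads
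\[
A(q,t,p)-A(q+t,t,p)-A(p,q,q+t)=B_q(t,p)+B_t(q,p)+B_{q+t}(t,p).
\]
Therefore
\begin{equation}\label{eq:one}
A(p,q,q+t)\approx-K,\qquad K=B_t(q,p)+2B_q(t,p),
\end{equation}
and the same holds after permuting $p,q,r$. Next, \eqref{eq:R} for the triple $(p,q,r)$ and the vector $t-r$ gives
\begin{multline*}
A(p,q,t-r)=A(q,r,r-t)+A(p,r,r-t)\\
+B_p(r,t-r)+B_q(r,t-r)+B_r(p,t).
\end{multline*}
By \eqref{eq:one} and $B_r(t,p)+B_r(t,q)=0$, the first two terms on the right add up to $\approx-\tau$. The last term is odd in $t$. The symmetry of $\tau$, for the triple $(r,-t,t-r)$ and the vector $p$, gives
\[
B_p(r,t-r)=B_p(r,t)+B_p(t,r)-B_p(t,r-t)\approx0,
\]
and likewise $B_q(r,t-r)\approx0$. Thus \eqref{eq:key} becomes $\av{B_t(p,r)(\tau+K)}=0$.

By symmetry, $\av{B_t(p,r)\tau}=\av{B_t(q,p)\tau}=\frac12\av{\tau^2}$. Moreover $\av{B_q(t,p)\tau}=0$, since exchanging $p$ and $r$ changes the sign. Finally $\av{B_t(p,q)K}=0$, since the product is odd in $q$. Hence $\av{B_t(p,r)K}=\av{\tau K}=\frac12\av{\tau^2}$. We conclude that $\av{\tau^2}=0$.
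\end{proof}

\section{Invariant symbols}\label{s:class}

\subsection{}\label{ss:slice}
Let $H$ be a hyperplane and $y\notin H$. For $C\subset H$, expand
\[
\tfrac12\bigl(f(C\oplus[y])-f(C\oplus[-y])\bigr)
\]
as a Laurent polynomial in $y$ over $R(H)$, and let $D_{H,y}f(C)$ be its constant term. Then $D_{H,y}f$ is a symbol of weight $d-1$ on $H$. It is symmetric or simple if $f$ is. If $f$ is $\Gamma$-invariant, then $D_{H,y}f$ is invariant at some level, and at level $N$ when $L=L_H\oplus\ZZ y$. The operation commutes with residues along subspaces of $H$, so it lowers depth by at most one.

\begin{lemma}\label{lem:div}
Let $f\in\EEE_d^\Gamma$ be symmetric of depth $\ge j$, where $2\le j\le n$. If every $D_{H,y}f$ has depth $\ge j$, then $f$ has depth $\ge j+1$.
\end{lemma}

\begin{proof}
Let $\codim U=j$. Then $f_U$ has polynomial values, and is simple by Lemma \ref{lem:basic}. The hypothesis says that $f_U[v_1,\dots,v_j]$ is divisible by each $v_i$, for every basis of $V/U$. By \eqref{eq:r2} it is then divisible by $v_2+tv_1$ for all rational $t>0$. So it is zero.
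\end{proof}

\begin{proposition}\label{prop:symm}
Let $2\le d<n$, and let $f\in\EEE_d^\Gamma$ be symmetric.
\begin{enumerate}
\item If $f$ has depth $\ge2$, then it has depth $\ge d-1$, and is a sum of face sums of types $\AAA$ and $\DDD$ with simple angles. In particular it is simple.
\item In general $f-E_h$ is simple, where $h\in I(V)$ is the function of parity $(-1)^d$ with $G_{E_h}=G_f$.
\item If $d\ge3$ and $f$ is simple, then $f$ has depth $\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) implies (2), because $f-E_h$ has depth $\ge2$. Next, Lemma \ref{lem:eis}(2), applied on the subspaces of codimension two, shows:
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{if $d\ge3$, and $h\in I(V)$ has parity $(-1)^d$, and $E_h$ vanishes in codimension two, then $h=0$.}
\end{equation}
So (2) implies (3). We prove (1) by induction on $d$, for all $n$ and $N$ at once. If $f$ has depth $\ge d$, its residues in codimension $d$ are simple angles by Lemma \ref{lem:basic}, and $f$ is the corresponding face sum of type $\AAA$. This settles $d=2$. Assume $d\ge3$.

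\emph{Step 1: the residues $f_U$ in codimension two are boundary symbols.} They are simple by Lemma \ref{lem:basic}. Take $f'$ from Lemma \ref{lem:theta}. If $d=3$, apply Lemma \ref{lem:sos} to the residue of $f'$ along a hyperplane of $U$; this shows that $f'_U$ is a boundary symbol. If $d\ge4$, every $D_{H,y}f'$ is simple, and so has depth $\ge2$ by (3) in weight $d-1$. Then $f'_U=0$ by Lemma \ref{lem:div}. In both cases $1+p^{a+1}-T_p$ kills the class of $f_U$ in $H^1_{\mathrm{par}}$, where $a=d-2$. The eigenvalues of $T_p$ there are at most $2p^{(a+1)/2}$ in absolute value, by Eichler--Shimura and Deligne. So the class is zero.

\emph{Step 2: slices.} Let $u$ be a primitive covector with kernel $H$, and let $y\in L$ satisfy $u(y)=1$. By \eqref{eq:bdry}, the residue function of $D_{H,y}f$ depends on $u$ but not on $y$. So by (2) in weight $d-1$, there is $h_u\in I(H)$ such that $D_{H,y}f-E_{h_u}$ is simple for all such $y$. We claim that $E_{h_u}$ vanishes in codimension two in $H$.

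Let $C\subset W\subset H$ with $\dim W=n-3$. By Lemma \ref{lem:basic}(1), the value $\lambda(y)=D_{H,y}f(C)$ does not depend on the hyperplane $H\supset W$ used to define it. Clearly $\lambda(-y)=-\lambda(y)$. Choose $y'\in L$ with $u(y')=1$ such that $y,y'$ are part of a basis of $L_{V/W}$. Then choose an integral covector $u'\in W^\perp$ with $u'(y')=u'(-y)=1$. We get
\[
\lambda(y)=E_{h_u}(C)=\lambda(y')=E_{h_{u'}}(C)=\lambda(-y),
\]
which proves the claim.

If $d=3$, the claim says that $E_{h_u}\in\DDD(H)$. If $d\ge4$, it gives $h_u=0$ by \eqref{eq:star}. Then all the functions $\beta$ in \eqref{eq:bdry} vanish, and $f$ has depth $\ge3$.

\emph{Step 3: $f$ has depth $\ge d-1$.} Suppose $f$ has depth $\ge j$ with $3\le j\le d-2$. Each $D_{H,y}f$ has depth $\ge2$, hence by induction depth $\ge d-2\ge j$. By Lemma \ref{lem:div}, $f$ has depth $\ge j+1$.

\emph{Step 4: the residues in codimension $d-1$.} Let $\dim W=l+2$ and $L=L_W\oplus L_Y$. Let $u$ be a primitive covector on $W$ with kernel $U$, and take $x\in L_W$ with $u(x)=1$. For a cone $C\subset Y$, the value $f_U([x]\oplus C)$ is a linear form. Let $\theta(C)(u)$ be the coefficient of $x$ in it, with respect to the decomposition $V/U=\QQ x\oplus Y$.

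Suppose $C$ is spanned by a basis $y_1,\dots,y_{d-2}$ of $L_Y$. Apply the operation $D$ in turn for all the $y_i$ except $y_k$. The result is a symmetric invariant symbol of weight $3$ and depth $\ge2$ on $W\oplus\QQ y_k$. The residue function of its slice for $(W,y_k)$ is $\theta(C)$. By Step 2 in weight $3$, the function $\theta(C)$ is the residue function of an element of $\DDD(W)$, and it is unchanged when an element of $L_W$ is added to $y_k$.

Hence $\theta$ defines a linear map $\Phi_W\colon\CCC(V/W)\to\DDD(W)$ that does not depend on $Y$. It is simple because the $f_U$ are, and the family $\Phi$ is equivariant. By \eqref{eq:resD}, the symmetric symbol $f-\FS(\Phi)$ has depth $\ge d$. This case was treated at the start.
\end{proof}

\begin{proposition}\label{prop:all}
If $d<n$, then $\EEE_d^\Gamma$ is spanned by the $E_h$ together with $\FFF(\AAA)$ and $\FFF(\DDD)$.
\end{proposition}

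\begin{proof}
For $d\le1$ every symbol has depth $\ge d$, so $\EEE_d^\Gamma=\FFF(\AAA)$. Let $d\ge2$. Proposition \ref{prop:symm} covers symmetric symbols, so let $f$ be skew. Its restrictions to hyperplanes are symmetric of weight $d-1$.

We first subtract a skew $E_h$ to make $f$ vanish in codimension three. For $d=2$ this vanishing is automatic, since a value of degree $-l$ needs at least $l$ poles. For $d\ge3$, take $h_H\in I(H)$ of parity $(-1)^{d-1}$ such that $f|_H-E_{h_H}$ is simple. Then $E_{h_H}=E_{h_{H'}}$ on $H\cap H'$.

If $d\ge4$, Lemma \ref{lem:eis}(2) on the hyperplanes of $H\cap H'$ shows that $h_H=h_{H'}$ on $H\cap H'$. If $d=3$, replace each $h_H$ by its average under scalars. This does not alter $E_{h_H}$ in dimension $l=n-3$, and the new functions agree on $H\cap H'$ by Lemma \ref{lem:eis}(3). In both cases the $h_H$ are the restrictions of one function $h$ on $L$. It is periodic modulo $N$, because any two vectors lie in a common hyperplane. The symbol $f-E_h$ vanishes in codimension three.

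We may therefore assume, by Lemma \ref{lem:basic}(2), that every $f|_H$ is simple. Each $f|_H$ is then a sum of face sums of types $\AAA$ and $\DDD$ with simple angles. In weight $\ge3$ this follows from parts (3) and (1) of Proposition \ref{prop:symm}. In weight $2$ it follows from (2) and (1), the Ehrhart symbol being in $\DDD(H)$. In weight $1$ it is clear. The families $\Phi^H$ that occur are unique by \S\ref{ss:D}, hence equivariant in $H$.

Since $f$ is skew and vanishes in codimension two, \eqref{eq:r3} gives
\[
f[v_1,\dots,v_n]=\tfrac12\sum_if[v_1,\dots,\widehat{v_i},\dots,v_n].
\]
For each of the two types, let $\Phi_W$ be the face sum on $V/W$ of the simple maps $\Phi^H_W$, for $H\supset W$, formed with the angle on $V/H$ that equals $\frac12$ on both rays. The displayed formula says that $f$ is the sum of the two resulting face sums $\FS(\Phi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{s:pf1}

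\subsection{}\label{ss:K}
We begin by defining $\KKK(W)$ for a plane $W$. By Proposition \ref{prop:koszul} and \eqref{eq:gr}, every valuation of degree one on $W$ has the form
\[
P\mapsto\sum_eG(u_e)\Vol e .
\]
Here $e$ runs over the edges of $P$ (a segment has two), $u_e$ is the primitive inner normal, and the function $G$ is unique up to a linear function. The valuation is simple if and only if $G$ is odd.

If it is also invariant, then $\gamma\mapsto\gamma G-G$ is a cocycle with values in $W$. The module of odd functions is a sum of modules coinduced from the stabilizers of the cusps. So by Shapiro's lemma the classes that occur are exactly those in $H^1_{\mathrm{par}}(\Gamma(W),W)$. This space is $S_3\oplus\overline{S_3}$ by Eichler--Shimura. Choose a $\GL(L_W)$-stable space $\KKK(W)$ of simple invariant valuations that maps isomorphically onto it, and transport the choice to all planes.

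\subsection{}
We use two results on cohomology. The first is the theorem of Li and Sun \cite{lisun}, in the following case. If $\dim U=m$, then $\Gamma(U)$ has no cohomology in degrees $<m-1$ with coefficients in a nontrivial irreducible representation of $\SL(U)$.

The second is Kostant's theorem \cite[III.3]{bw}. Let $\fn=\Hom(V/U,U)$. To an irreducible representation of $\GL(V)$ attach the set $\Omega$ of entries of its highest weight plus $(n-1,\dots,1,0)$. Then its $\fn$-cohomology has one irreducible summand for each $m$-element subset $B\subset\Omega$. The degree of this summand is the number of pairs $a<b$ with $a\in B$ and $b\in\Omega\smallsetminus B$. Distinct subsets give distinct representations of $\GL(U)$, and $\SL(U)$ acts trivially if and only if $B$ consists of consecutive integers.

Let $\Delta_U\subset\Gamma$ be the subgroup that preserves $U$ and acts trivially on $V/U$. It is an extension of $\Gamma(U)$ by a lattice in $\fn$.

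\begin{lemma}\label{lem:van}
Let $1\le i<m=\dim U$. Then $H^q(\Delta_U,\Lambda^iV)=0$ for $q<m-1$, and inflation gives $H^{m-1}(\Gamma(U),\Lambda^iU)\simeq H^{m-1}(\Delta_U,\Lambda^iV)$.
\end{lemma}

\begin{proof}
Here $\Omega=\{0,\dots,n\}\smallsetminus\{n-i\}$. A set of $m$ consecutive integers in $\Omega$ lies below the $i$ largest elements, so it contributes in degree at least $m$. Thus $H^c(\fn,\Lambda^iV)$ has no $\SL(U)$-invariants for $c<m$. It equals $\Lambda^iU$ for $c=0$. Now apply the Hochschild--Serre spectral sequence and the theorem of Li and Sun.
\end{proof}

The next lemma is needed only for $l=1$. For a primitive covector $\rho$ on $U$, write $\Gamma_\rho\subset\Gamma(U)$ for its stabilizer and $\iota_\rho$ for contraction with it.

\begin{lemma}\label{lem:franke}
Let $m=\dim U\ge2$ and $\eta\in H^{m-1}(\Gamma(U),\Lambda^{m-1}U)$. Suppose that for every primitive $\rho$, with kernel $U'$, the class $\iota_\rho\eta\in H^{m-1}(\Gamma_\rho,\Lambda^{m-2}U)$ is inflated from $H^{m-1}(\Gamma(U'),\Lambda^{m-2}U')$. Then $\eta$ is parabolic if $m=2$, and $\eta=0$ if $m\ge3$.
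\end{lemma}

\begin{proof}
If $m=2$, then $\Gamma(U')$ is trivial and $\iota_\rho$ is injective on $H^1(\Gamma_\rho,U)$, so $\eta$ vanishes at every cusp. Let $m\ge3$. Identify $\Lambda^{m-1}U$ with $U^*$ and $\Lambda^{m-2}U$ with $\Lambda^2U^*$, so that $\iota_\rho$ becomes the exterior product with $\rho$. For $U^*$ we have $\Omega=\{-1,1,2,\dots,m-1\}$.

By \cite[Theorems 14 and 18]{franke}, the cohomology of $\Gamma(U)$ is computed by automorphic forms on $\GL_m$. These have a finite filtration, defined by the exponents of their constant terms. The graded pieces are sums of representations induced from the discrete spectra of Levi subgroups, with parameter in the closed positive chamber. By \cite[III.3.3]{bw}, a summand with nonzero cohomology determines an ordered partition of $\Omega$ into blocks, one for each factor of the Levi subgroup, with the following properties.
\begin{itemize}
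\item Each block is symmetric about its mean (unitarity), and the means are nondecreasing (positivity).
\item The cohomology lies in degrees $s+\sum_Bq_B$. Here $s$ counts the pairs $a<b$ with $a$ in an earlier block than $b$, and $q_B$ is a degree in which the discrete representation of the block $B$ has cohomology.
\end{itemize}
Reflecting two blocks in their means shows that at least half of the pairs between them are counted by $s$.

We list the summands that contribute in degree $m-1$. Let $B$ be the block containing $-1$, and $r=\#B$. Since $\Omega$ is not symmetric, $r<m$.

If $r=1$, then $B$ comes first and contributes $m-1$ to $s$. So there is just one other block, and it contributes in degree zero.

If $r\ge2$, the representation of $B$ is cuspidal. Indeed, by \cite{mw} the block of a residual representation is a union of strings of at least two consecutive integers, and $0\notin B$. Hence $q_B\ge\lfloor r^2/4\rfloor\ge r-1$ \cite[Lemme 3.14]{clozel}, and the degree is at least $r-1+r(m-r)/2$. This forces $r=2$, $q_B=1$, $s=m-2$, and a single other block in degree zero. That block carries a character, so it consists of consecutive integers. The choice $B=\{-1,1\}$ has $s=2(m-2)$. Therefore $B=\{-1,m-1\}$, and again $B$ comes first.

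In both cases the parabolic is the stabilizer of a subspace $U_r$ of dimension $r$, and the parameter is in the open chamber. Consider the constant term along this parabolic, projected to the infinitesimal character of the Levi subgroup given by the two blocks. By the definition of the filtration, this map kills the steps contained strictly in the one where our summand occurs. Since $\Omega$ has no repeated entry, it sends an Eisenstein series from that summand to its inducing section. On cohomology it is restriction to the parabolic, followed by projection to the Kostant summand of $B$. The two cases have different cuspidal supports, and both $H^0$ and cuspidal $H^1$ inject into the cohomology of the Levi factors.

Suppose then that $\eta\ne0$. By the above, there are $r\in\{1,2\}$ and a basis $e_1,\dots,e_m$ of $L_U$ with the following property. Put $U_r=\langle e_1,\dots,e_r\rangle$ and $\fn=\Hom(U/U_r,U_r)$, and let $K_B\subset H^{m-r}(\fn,U^*)$ be the summand of $B$. Then the restriction of $\eta$ to $\Delta_{U_r}\subset\Gamma(U)$ has a nonzero component in $H^{r-1}(\Gamma(U_r),K_B)$.

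Components are taken here by decomposing the cochain complex of $\fn$ into isotypic parts under $\GL(U_r)$. The space $K_B$ is irreducible under this group. It is generated by Kostant's cocycle $\kappa\otimes e_r^*$, where $\kappa$ is the exterior product of the coordinates on $\fn$ in positions $(r,k)$, $r<k\le m$.

Take $\rho=e_m^*$, so that $\Delta_{U_r}\subset\Gamma_\rho$. The cochain $\kappa\otimes(e_r^*\wedge e_m^*)$ is Kostant's cocycle for $\Lambda^2U^*$ and the same Weyl group element, so its class is nonzero. Hence multiplication by $\rho$ is a split injection on $K_B$, and $\iota_\rho\eta$ has a nonzero component of type $K_B$. But an inflated class has no such component. Indeed, the weight of $\kappa\otimes e_r^*$ has $r$th coordinate $-(m-r+1)$, whereas every weight of $\Lambda^*\Hom(U'/U_r,U_r)^*\otimes U'^*$ has $r$th coordinate at least $-(m-r)$. This contradicts the hypothesis.
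\end{proof}

\subsection{}
Proposition \ref{prop:koszul} gives a spectral sequence
\[
\mathsf E_1^{-i,q}=H^q(\Gamma,\EEE_{d-i}\otimes\Lambda^iV)\Longrightarrow H^{q-i}(\Gamma,\Val_l).
\]
Let $i\ge1$. By \eqref{eq:gr}, $\EEE_{d-i}$ is filtered by finite sums of modules coinduced from the stabilizers of subspaces $U$ with $\dim U\ge l+i$. The group $\Delta_U$ acts trivially on the inducing module. By Shapiro's lemma and Lemma \ref{lem:van}, the piece belonging to $U$ contributes nothing in degrees $q<\dim U-1$.

It follows that $\mathsf E_1^{-i,q}=0$ for $q<i$, so $\EEE_d^\Gamma\to\Val_l^\Gamma$ is injective. If $l\ge2$ we also have $\mathsf E_1^{-i,i}=0$, so this map is an isomorphism.

\subsection{}
Let $l=1$. Only the symbols of depth $\ge d-i$ contribute to $\mathsf E_1^{-i,i}$, and
\[
\mathsf E_1^{-i,i}=\bigoplus_{\substack{U\bmod\Gamma\\ \dim U=i+1}}\XXX(V/U)^{\Gamma(V/U)}\otimes H^i(\Gamma(U),\Lambda^iU).
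\]
The cokernel of $\EEE_d^\Gamma\to\Val_1^\Gamma$ is filtered by subspaces of the kernels of the first differential on these groups. Let $z$ be a cocycle, with values in the symbols of depth $\ge d-i$ tensored with $\Lambda^iV$, such that $\partial z$ is a coboundary. Write its class as a family of linear maps $\eta_U\colon\CCC(V/U)\to H^i(\Gamma(U),\Lambda^iU)$.

Let $\dim U'=i$, and extend a basis of $L_{U'}$ to a basis of $L$ by vectors $y_1,\dots,y_{n-i}$, with dual covectors $\rho_k$. Put $U_k=U'\oplus\QQ y_k$, and let $C_k\subset V/U_k$ be spanned by the $y_j$ with $j\ne k$. For $f\in\EEE_{d-i+1}$, let $\epsilon(f)$ be the coefficient of $y_1\cdots y_{n-i}$ in the numerator of $f_{U'}$ at the basis $y$. This functional is $\Delta_{U'}$-invariant. If $f\in\EEE_{d-i}$ has depth $\ge d-i$ and $v\in V$, then $\epsilon(vf)=\sum_k\rho_k(v)f_{U_k}(C_k)$. Applying $\epsilon$ to $\partial z$, we find
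\[
\sum_k\iota_{\rho_k}\eta_{U_k}(C_k)=0\quad\text{in }H^i(\Delta_{U'},\Lambda^{i-1}V).
\]
Restrict this to $\Gamma_{\rho_1}\subset\Gamma(U_1)$, acting trivially on $y_2,\dots,y_{n-i}$. For this group $\Lambda^{i-1}U_1$ is a direct summand of $\Lambda^{i-1}V$, and the terms with $k\ge2$ are inflated from $H^i(\Gamma(U'),\Lambda^{i-1}U')$. Since $U_1$, $\rho_1$, and the basis spanning $C_1$ are arbitrary, Lemma \ref{lem:franke} applies. Thus $\eta=0$ if $i\ge2$, and $\eta$ has parabolic values if $i=1$.

Conversely, a family $\eta$ with parabolic values corresponds to a unique equivariant family $\Phi$ with values in the $\KKK(U)$. Lift $\Phi$, not equivariantly, to simple symbols of weight one, and let $f\in\EEE_d$ be the face sum of the lifts. Then $\varphi_f=\FS(\Phi)$, and $\gamma f-f=\partial z(\gamma)$ for a cocycle $z$ of class $\eta$, by \S\ref{ss:K}. Hence $\Phi\mapsto\FS(\Phi)$ is injective, and
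\begin{equation}\label{eq:split}
\Val_1^\Gamma=\EEE_d^\Gamma\oplus\FFF(\KKK).
\end{equation}

\subsection{}
Together with Proposition \ref{prop:all} and \S\ref{ss:D}, this proves all of Theorem \ref{thm:1} except the last sentence. Let $d\ge4$. Invariant face sums vanish on polytopes of codimension two, by Lemma \ref{lem:basic}(3) applied to their angles. By Lemma \ref{lem:eis}(1), it therefore suffices to show that $h\in I(V)$ is zero whenever $c_{l,h}$ vanishes in codimension two.

Invariant symbols inject into valuations, so $E_h$ vanishes on each subspace $W$ of codimension two. So do the symbols of the even and odd parts of $h$. Lemma \ref{lem:eis}(2) on $W$ shows that the part of parity $(-1)^d$ is zero. The same lemma on the hyperplanes of $W$ shows that the other part is zero. This completes the proof of Theorem \ref{thm:1}.

\begin{remark}\label{rem:ms}
An invariant angle is determined by its values on the finitely many $\Gamma$-classes of bases of $L$, so $\XXX(V)^\Gamma$ is finite-dimensional. Its restrictions to hyperplanes are simple, and any equivariant family of simple angles on hyperplanes occurs, by the half-sum used in Proposition \ref{prop:all}. After a choice of orientation, the simple angles are the linear forms on the Steinberg module \cite{dupont}. The invariant ones are thus the modular symbols for $\Gamma$, and are dual to $H^{n(n-1)/2}(\Gamma,\CC)$. In particular cusp forms of weight two occur in $\VVV_l(N)$ for $l=n-2$ and $l=n-3$. We do not compute the dimensions of these cohomology groups; see \cite{mpp}.
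\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{s:pf2}

\subsection{}
A point of $p^{-1}L\smallsetminus L$ lies in $G_{k-1,n-1}$ of the lattices $M\in\LLL_k$. Hence, as in \cite[\S3]{grv},
\begin{equation}\label{eq:count}
\sum_{M\in\LLL_k}\mathbf 1_M=G_{k-1,n-1}\mathbf 1_{p^{-1}L}+p^kG_{k,n-1}\mathbf 1_L .
\end{equation}
The twisted Ehrhart coefficients in $\VVV_l(N)$ are spanned by the forms
\[
\omega(\det\alpha)^{-1}c_{l,h\circ\alpha}(P),
\]
where $\omega$ is even and $h(kx)=\chi(k)^{-1}h(x)$ for all units $k$. Since $\det\alpha_M=\pm p^{-k}\det\alpha$, equation \eqref{eq:count} shows that $T(p,k)$ multiplies such a form by
\[
\omega(p)^k\bigl(\chi(p)p^lG_{k-1,n-1}+p^kG_{k,n-1}\bigr).
\]
By the $q$-binomial theorem, its Hecke polynomial is (1). If $d\ge2$, every pair $(\chi,\omega)$ gives a nonzero form, by Lemma \ref{lem:eis}(2) on $V$ or on a hyperplane. If $d=1$, polynomial (1) is a case of (2), since the angles of rank one give $Q_1=1-\chi\omega(p)X$ for all characters. If $d=0$, only the volume occurs.

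\subsection{}
Now consider the $\GL(L)$-equivariant families $\Phi_{W,\alpha}$ of one of our three types, with $\dim W=r$. Separate them according to the summand $\alpha(L_W/NL_W)$ of $(\ZZ/N)^n$. This summand is unchanged when $L$ is replaced by $M$. Fix bases for it and for its quotient, so that $\alpha$ induces level structures on $W$ and on $V/W$.

Two choices of $\alpha$ that induce the same pair differ by an element of $\GL(L)$ acting trivially on $W$ and on $V/W$. So the families belonging to our summand form the tensor product of the given space of level $N$ forms of rank $r$ with the level $N$ angles of rank $n-r$. The Hecke operators act on this product by \eqref{eq:factor}.

For types $\AAA$ and $\DDD$ the first factor is spanned by twisted Ehrhart coefficients, of ranks $l$ and $l+2$. The character $\chi$ is trivial in the first case, and is even and nontrivial in the second (\S\ref{ss:D}). So these face sums form Hecke submodules, whose eigenvalues are (2) and (3).

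By Proposition \ref{prop:all} and \eqref{eq:split}, the quotient of $\VVV_l(N)$ by the three submodules found so far is zero unless $l=1$. For $l=1$ it has the same tensor description, with the parabolic cohomology of \S\ref{ss:K} as first factor. By Eichler--Shimura its eigenvalues are (4). Finally, for commuting operators on a finite-dimensional space, every system of eigenvalues in a subquotient belongs to an eigenvector. This proves Theorem \ref{thm:2}.

\section{Proof of Theorem \ref{thm:3}}\label{s:bv}

\subsection{}
Let $F$ be a face of the simple polytope $P$. Let $u_1,\dots,u_s$ be the primitive inner normals of the facets containing $F$, and let $\pi=(\pi_1,\dots,\pi_s)$ be positive integers with sum $n-l$. Let $P(z)$ be obtained from $P$ by relaxing the $i$th of these facet inequalities by $z_i$. The term of the Brion--Vergne formula considered in \cite{grv} is
\[
b(P,F,\pi)=A(F,\pi)\,\partial_z^\pi\Vol P(z)\big|_{z=0},
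\]
where $A(F,\pi)$ is the coefficient of $x^\pi$ in
\[
\sum_{g}\prod_{i=1}^s\frac{x_i}{1-\exp(2\pi\sqrt{-1}\,g_i-x_i)} .
\]
The sum runs over the integral covectors $g=\sum g_iu_i$ with $0\le g_i<1$. Let $\delta$ be their number, and put $W=W_F$. For a lattice $M\supset L$ with image $\overline M$ in $V/W$, let $\sigma(M)$ be the coefficient of $x^\pi$ in
\[
[M\cap W:L_W]\;x_1\cdots x_s\sum_{y\in C_F\cap\overline M}\exp\Bigl(-\sum_ix_iu_i(y)\Bigr).
\]
Expanding the geometric series and summing over $g$ gives $A(F,\pi)=\delta\sigma(L)$.

\subsection{}
For the lattice $M$ the primitive normals are $r_iu_i$, with positive integers $r_i$, and $\delta$ becomes $\delta\prod r_i/[\overline M:\overline L]$. So $A(F,\pi)$ becomes $\delta\sigma(M)\prod r_i^{\pi_i}/[M:L]$. The derivative of the volume is multiplied by $[M:L]\prod r_i^{-\pi_i}$. Therefore
\[
b(P_M,F,\pi)=\delta\,\sigma(M)\,\partial_z^\pi\Vol P(z)\big|_{z=0}.
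\]
The series defining $\sigma(M)$ is a sum over the points of $M/L_W$ lying above $C_F$, so it is linear in $\mathbf 1_M$. Rescaling $x$ shows that $\sigma(p^{-1}L)=p^{n-s}p^{s-(n-l)}\sigma(L)=p^l\sigma(L)$. By \eqref{eq:count} we obtain $\sum_{M\in\LLL_k}\sigma(M)=\nu_{n,k,l}(p)\sigma(L)$, which proves Theorem \ref{thm:3}. For related identities of Petersson--Knopp type, see \cite{beck}.

\end{document}
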